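# Exact codimension asymptotics for regular gradings and verbally prime algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff and David proved that, in characteristic zero, an algebra with a nondegenerate regular grading by a finite group $G$ has PI-exponent $|G|$. We prove the asymptotic formula $c_n(A)\sim\alpha\, n^{(1-|H|)/2}|G|^n$ over every field, with an explicit subgroup $H$ and an explicit constant $\alpha$. The main step determines the leading constants in the codimension growth of $M_{k,l}(E)$ and $M_k(E)$, which Berele and Regev left undetermined. We also prove the Bahturin–Regev conjecture for all regular decompositions, with no assumption on grading, dimension or characteristic.

## 1. Introduction

Let $A$ be an associative algebra over a field $F$. Its codimension $c_n(A)$ is the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ modulo the identities of $A$.

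Let $E=E_0\oplus E_1$ be the infinite-dimensional Grassmann algebra. The algebra $M_{k,l}(E)$ consists of the matrices with diagonal blocks of sizes $k,l$ over $E_0$ and off-diagonal blocks over $E_1$. We read $M_{k,0}(E)$ as $M_k(F)$.

A grading $A=\bigoplus_{g\in G}A_g$ by a finite group is **regular** if the following hold for all $g_1,\dots,g_n\in G$.

* $A_{g_1}\cdots A_{g_n}\ne0$.
* If $g_1\cdots g_n=g_{\sigma(1)}\cdots g_{\sigma(n)}$, there is a scalar $\theta\in F^\times$ with $a_1\cdots a_n=\theta\, a_{\sigma(1)}\cdots a_{\sigma(n)}$ for all $a_i\in A_{g_i}$.

For commuting $g,h$ we write $a_ga_h=\theta(g,h)a_ha_g$. The grading is **nondegenerate** if every $g\neq1$ commutes with some $h$ such that $\theta(g,h)\ne1$.

A vector space decomposition $A=A_1\oplus\dots\oplus A_r$, not necessarily a grading, is **regular** [RS] if all products $A_{i_1}\cdots A_{i_n}$ are nonzero and there are $\theta(i,j)\in F^\times$ with $ab=\theta(i,j)ba$ for $a\in A_i$, $b\in A_j$. It is **minimal** if the matrix $M=(\theta(i,j))$ has distinct rows. Bahturin and Regev [BaR] conjectured that minimality is equivalent to $\det M\ne0$, and that $r$ and $\det M$ are then invariants of $A$.

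### Previous results

The first three items concern characteristic zero.

* Aljadeff and David [AD], working over an algebraically closed field, proved that $\lim c_n(A)^{1/n}=|G|$ for nondegenerate regular gradings. They showed that $A$ is then PI-equivalent to $M_k(F)$, $M_{k,k}(E)$ or $M_k(E)$, and they proved the Bahturin–Regev conjecture for group gradings.
* Regev [Re2] found the exact asymptotics of $c_n(M_k(F))$. Exact formulas are known for $E$, namely $2^{n-1}$ [KR], and for $M_{1,1}(E)$, namely $\frac12\binom{2n}n+n+1-2^n$ (Popov, Drensky).
* Berele and Regev determined $c_n(M_{k,l}(E))$ up to bounded factors [BR1]. They later proved $c_n(M_k(E))\sim\alpha n^{(1-k^2)/2}(2k^2)^n$ with an undetermined constant $\alpha$ [BR2].
* Bahturin, Centrone and Pereira [BCP] proved the conjecture for finite-dimensional algebras over an algebraically closed field whose characteristic does not divide $2r$.

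### New results

Put
$$\beta(k,l)=(2\pi)^{\frac{1-k-l}2}\;2^{\frac{1-k^2-l^2}2}\;(k+l)^{\frac{k^2+l^2+4}2}\prod_{i=1}^{k-1}i!\,\prod_{j=1}^{l-1}j!\,.$$

**Theorem A.** *Let $k\ge1$ and $k\ge l\ge0$. Over any field of characteristic different from $2$,*
$$c_n(M_{k,l}(E))\sim 2^{-2kl-\delta_{kl}}\,\beta(k,l)\,n^{(1-k^2-l^2)/2}(k+l)^{2n},$$
$$c_n(M_k(E))\sim 2^{-k^2}\beta(k,0)\,n^{(1-k^2)/2}(2k^2)^n,$$
*where $\delta_{kl}$ is the Kronecker delta. For $l=0$ the first formula also holds in characteristic $2$.*

In particular $c_n(M_k(E))\sim2^{n-k^2}c_n(M_k(F))$. The theorem agrees with the known cases above. The first new cases are
$$c_n(M_2(E))\sim\frac{8^n}{4\sqrt\pi\,n^{3/2}},\qquad c_n(M_{2,1}(E))\sim\frac{81\sqrt3}{128\pi}\cdot\frac{9^n}{n^2}.$$

**Theorem B.** *Let $A$ be an algebra over any field, regularly graded by a finite group $G$. Then $H=\{g:\theta(g,g)=1\}$ is a subgroup. If the grading is nondegenerate, then $|G|\neq0$ in $F$ and*
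$$c_n(A)\sim\alpha\,n^{(1-|H|)/2}\,|G|^n,$$
*where, for some $k\geq1$, exactly one of the following holds:*

1. *$H=G$, $|G|=k^2$ and $\alpha=\beta(k,0)$;*
2. *$[G:H]=2$, $|G|=4k^2$ and $\alpha=2^{-2k^2-1}\beta(k,k)$;*
3. *$[G:H]=2$, $|G|=2k^2$ and $\alpha=2^{-k^2}\beta(k,0)$.*

*If the grading is degenerate, then $\limsup c_n(A)^{1/n}<|G|$.*

**Theorem C.** *Let $A$ be any algebra over any field. A regular decomposition of $A$ is minimal if and only if $\det M\ne0$. In that case the rows of $M$ form a group $G$ of order $r$, the asymptotic formula of Theorem B holds, and $M^2=rI$. Any two minimal regular decompositions of $A$ have the same length and similar matrices.*

### Method

Following Regev, we compare polynomials with products of traces. The main new tool is Lemma 2.1. It shows that fixing boundedly many auxiliary variables loses nothing asymptotically, not even a constant factor.

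We combine it with trace absorption, an idea of Razmyslov [Ra], and with the idea of splitting a morphism by tensoring it with an object, taken from [BEO, Co]. Both are proved here in the form we need. We do not use the first fundamental theorem for supergroups, which can fail in positive characteristic [CEKO]. Section 6 is a characteristic-free version of the reduction in [AD].

## 2. Two lemmas on tensor powers

Extending scalars preserves codimensions and regularity, and does not affect similarity of matrices. So **we assume that $F$ is algebraically closed**.

Superspaces are finite-dimensional. Tensor products and permutations follow the Koszul sign rule. In characteristic $2$ only purely even spaces occur.

**Lemma 2.1.** *Let $Z$ be a superspace of dimension $z\ge1$, and let $X_n\subseteq Z^{\otimes n}$ be $S_n$-stable subspaces. Fix $m\geq1$, a superspace $L$, and a graded subspace $K\subseteq L\otimes Z^{\otimes m}$. For every $\varepsilon>0$ there is $\rho<1$ such that*
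$$\dim\big((L\otimes X_{m+n})\cap(K\otimes Z^{\otimes n})\big)\le\Big(\frac{\dim K}{z^m}+\varepsilon\Big)\dim X_{m+n}+O((\rho z)^n).$$

*Proof.* First let $L=F$, and put $q=\dim K/z^m$. Divide the $m+n$ factors into $N=\lfloor (m+n)/m\rfloor$ blocks of size $m$ and a remainder. Extend a basis of $K$ to a basis of $Z^{\otimes m}$. Form a product basis of $Z^{\otimes(m+n)}$ and order it totally. Call a block of a basis tensor *marked* if its entry lies in $K$.

Let $K_i$ be the span of the basis tensors whose $i$th block is marked. By symmetry, all the spaces $X_{m+n}\cap K_i$ have the same dimension $x$. This is the number to be bounded.

Let $\Omega$ be the set of leading basis tensors of nonzero elements of $X_{m+n}$, so that $|\Omega|=\dim X_{m+n}$. The $x$ leading tensors of $X_{m+n}\cap K_i$ lie in $\Omega$ and have their $i$th block marked. Hence
$$Nx\le\sum_{w\in\Omega}\#\{\text{marked blocks of }w\}.$$
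By Hoeffding's inequality, at most $e^{-2\varepsilon^2N}z^{m+n}$ basis tensors have more than $(q+\varepsilon)N$ marked blocks. So $x\le(q+\varepsilon)|\Omega|+e^{-2\varepsilon^2N}z^{m+n}$, as required.

In general, choose a full flag of graded subspaces of $L$. It filters $K$ with quotients $K^{(j)}\subseteq Z^{\otimes m}$. The $j$th quotient of the intersection in the statement embeds in $X_{m+n}\cap(K^{(j)}\otimes Z^{\otimes n})$. Add the resulting bounds. ∎

**Lemma 2.2.** *Let $N\ne0$ be a superspace. There are $m\ge1$ and a nonzero subspace $\mathfrak a\subseteq FS_m$ with the following properties. The algebra $FS_m$ acts faithfully on $N^{\otimes m}$, and for each $a_0\in\mathfrak a$ there are $a_1,\dots,a_m\in\mathfrak a$ with*
$$a_0+\sum_{i=1}^m(i,m+1)\,a_i=0\quad\text{on }N^{\otimes(m+1)}.\tag{2.1}$$

*Proof.* Since $n!>(\dim N)^{2n}$ for large $n$, there is a least degree $m+1$ in which the action has a nonzero kernel. Each $a$ in this kernel is uniquely of the form $a_0+\sum(i,m+1)a_i$ with all $a_i\in FS_m$. Let $\mathfrak a$ be the set of the components $a_0$.

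The kernel is an ideal, so it contains an element with nonzero coefficient at the identity. Thus $\mathfrak a\ne0$. Finally, $a_i$ is the zeroth component of $(i,m+1)a$, so $a_i\in\mathfrak a$. ∎

## 3. Products of traces

In Sections 3–5, $B$ is one of the following superalgebras, with a module $V$ and a linear form $\tau$. We assume $\operatorname{char}F\neq2$, except in type M with $l=0$.

* **Type M.** Here $V=F^{k|l}$, $B=\operatorname{End}V$, and $\tau=\operatorname{str}$ is the supertrace.
* **Type Q.** Here $B=M_k(F)\otimes F[u]$ with $u$ odd and $u^2=1$. We take $V=F^k\otimes F[u]$ and $\tau(x+yu)=\operatorname{tr}y$.

Put
$$W=\operatorname{End}V,\qquad D=\dim W,\qquad d=\dim B,\qquad b=\dim B_1.$$
In type Q define the odd operator $\omega(v)=(-1)^{|v|}vu$. Then $\omega^2=-1$, the supercommutant of $\omega$ is $B$, and $W=B\oplus B\omega$. For $x\in B$ we have $\operatorname{str}x=0$ and $\operatorname{str}(\omega x)=-2\tau(x)$.

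Let $A_B=(E\otimes B)_0$. Rescaling $E_1\otimes B_1$ by $\sqrt{-1}$ identifies $A_B$ with $M_{k,l}(E)$ or $M_k(E)$. The form $\tau$ extends to a map $A_B\to E$, and the pairing $\tau(xy)$ on $A_B$ is symmetric and nondegenerate.

We identify an element of $(B^*)^{\otimes n}$ with the multilinear function $A_B^n\to E$ that it induces. Then $S_n$ acts by permuting variables without signs. Tensor products of homogeneous forms become products of functions, up to an overall sign.

Let $T_n\subseteq(B^*)^{\otimes n}$ be spanned by the multilinear products $\tau(w_1)\cdots\tau(w_j)$, where the $w_i$ are nonempty monomials. Let $T_n^{\rm ev}$, $T_n^{\rm odd}$ and $U_n$ be spanned by the products with $j$ even, $j$ odd and $j=1$, respectively. All four spaces are $S_n$-stable. The map $f\mapsto\tau(fx_{n+1})$ gives
$$c_n(A_B)=\dim U_{n+1}.\tag{3.1}$$

Let $\mathcal T_n\subseteq W^{\otimes n}=\operatorname{End}(V^{\otimes n})$ be the algebra generated by the permutations and, in type Q, by $\omega_1,\dots,\omega_n$. A subscript $i$ means that an operator acts on the $i$th factor. Put $t_n=\dim\mathcal T_n$. The group $S_n$ acts on $W^{\otimes n}$ by conjugation, so $\mathcal T_n$ is $S_n$-stable.

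**Lemma 3.1.** *In type M there is an isomorphism $\mathcal T_n\cong T_n$ that sends a permutation with $j$ cycles to a product of $j$ traces. In type Q, $\dim T_n=2^{-n}t_n$.*

*Proof.* Send $y\in\mathcal T_n$ to the form $x\mapsto\operatorname{str}(yx)$ on $B^{\otimes n}$. In type M this map is injective, and a permutation gives the product of the supertraces along its cycles.

In type Q, $\mathcal T_n$ is spanned by the elements $\sigma\omega^e$, where $\omega^e=\omega_1^{e_1}\cdots\omega_n^{e_n}$ and $e\in\{0,1\}^n$. Each cycle of $\sigma$ contributes a factor $\pm\operatorname{str}(\omega^sw)$ for a monomial $w$. This factor is $0$ for even $s$ and $\pm2\tau(w)$ for odd $s$. So the image of the map is $T_n$.

The algebra $\mathcal T_n$ is stable under signed conjugation by each $\omega_i$. It is therefore the direct sum of its intersections with the joint eigenspaces $B^{\otimes n}\omega^e$. Multiplication by the $\omega_i$ shows that these $2^n$ intersections have equal dimension. Under the supertrace form, $B$ is orthogonal to $B$ and pairs perfectly with $B\omega$. So our map is injective on the summand $e=(1,\dots,1)$ and zero on the others. ∎

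## 4. The dimension of $\mathcal T_n$

Let $\Gamma_0=B_0^\times$, which is $GL_k\times GL_l$ in type M and $GL_k$ in type Q. Let $\mathcal A_n$ be the algebra of all linear operators on $V^{\otimes n}$ that commute with $\Gamma_0$, and put $s_n=\dim\mathcal A_n$.

We use two classical results.

* In every characteristic, $\operatorname{End}_{GL_k}((F^k)^{\otimes n})$ is spanned by permutations, and its dimension $r_k(n)$ does not depend on the characteristic [DP].
* $r_k(n)\sim k^{-2}\beta(k,0)\,n^{(1-k^2)/2}k^{2n}$ [Re1].

In type M, decompose $V^{\otimes n}$ according to the parities of the factors. In type Q, write $V^{\otimes n}=(F^k)^{\otimes n}\otimes F[u]^{\otimes n}$. The first result then shows that **$\mathcal A_n$ is generated by $\mathcal T_n$ and $J_1$**, where $J$ is the parity operator of $V$. It also gives
$$s_n=\sum_a\binom na^2r_k(a)r_l(n-a)\quad\text{(type M)},\qquad s_n=4^nr_k(n)\quad\text{(type Q)}.\tag{4.1}$$

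In type M with $l>0$, put $q=k/(k+l)$ and $p_a=\binom naq^a(1-q)^{n-a}$. The terms with $|a-qn|>n^{2/3}$ are negligible. The local central limit theorem gives $\sum p_a^2\sim(4\pi nq(1-q))^{-1/2}$. Substituting the asymptotics of $r_k$ and $r_l$ yields
$$s_n\sim(k+l)^{-2}\beta(k,l)\,n^{(1-k^2-l^2)/2}(k+l)^{2n}.\tag{4.2}$$
This also holds for $l=0$. In both types, $s_n$ is asymptotic to a positive constant times a power of $n$ times $D^n$.

**Proposition 4.1.** $t_n\sim2^{-b}s_n$.

In type M with $l=0$ we have $t_n=s_n$ and $b=0$. So for the rest of this section we may assume $\operatorname{char}F\ne2$.

### 4.1. Admissible maps

Let $\Gamma$ be the affine supergroup with $\Gamma(R)=(R\otimes B)_0^\times$ for supercommutative algebras $R$. It is $GL(V)$ in type M and the centralizer of $\omega$ in $GL(V)$ in type Q. Homomorphisms of $\Gamma$-modules are understood to be even.

A *word* is a tensor product of copies of $V$, copies of $V^*$, and superspaces with trivial action. A map between words is *admissible* if it is obtained by composition, tensor product and linear combination from:

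* identities, symmetries, evaluations and coevaluations;
* even linear maps between trivial modules;
* in type Q, the operator $\omega$, viewed as an even map $F^{0|1}\otimes V\to V$.

Let $\mathcal D$ be the category obtained by adjoining finite direct sums and images of admissible idempotents. We call all its morphisms admissible. It has tensor products and duals. Its objects are $\Gamma$-modules and its morphisms are $\Gamma$-homomorphisms, but we do not assume that every $\Gamma$-homomorphism is admissible.

For $X\in\mathcal D$, let $I(X)$ be the sum of the images of the admissible maps from trivial modules to $X$. Admissible maps respect these subspaces, and $I(\operatorname{End}X)$ is a subalgebra of $\operatorname{End}X$. We need two simple facts.

**(D1)** If $L$ is a trivial module, then $I(L\otimes W^{\otimes n})=L\otimes\mathcal T_n$.

Indeed, admissible maps are linear combinations of string diagrams, with strands decorated by $\omega$ in type Q, and closed loops are scalars.

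**(D2)** For $X\in\mathcal D$, let $X^0$ be the submodule fixed by the scalar matrices. For some $m\geq1$ and some trivial module $L$, there are admissible maps $X\to L\otimes W^{\otimes m}$, injective on $X^0$, and $L\otimes W^{\otimes m}\to X$, with image $X^0$.

To see this, write $X$ as a summand of a sum of words. Discard the words with unequal numbers of factors $V$ and $V^*$. Equalize the lengths of the others using the injection $F\to W$, or the surjection $\operatorname{str}:W\to F$.

### 4.2. Splitting

A *tensor ideal* is a class of admissible maps closed under linear combinations, and under composition and tensor product with arbitrary admissible maps.

**Lemma 4.2.** *Every nonzero tensor ideal $\mathcal J$ contains $\mathrm{id}_P$ for some nonzero $P\in\mathcal D$.*

*Proof.* Take a nonzero map in $\mathcal J$ between two words. Move the factors $V^*$ to the other side by duality, and take a nonzero homogeneous coordinate in the trivial factors. The scalar matrices force the same number $m$ of factors $V$ on both sides. Composing with $\omega_1$ if the result is odd, we obtain a nonzero even element $c\in\mathcal T_m\cap\mathcal J$.

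Choose a diagonal operator $h$ on $V$ with distinct nonzero eigenvalues. In type Q take it of the form $\operatorname{diag}(h_1,\dots,h_k)\otimes\operatorname{diag}(1,-1)$, so that it anticommutes with $\omega$. In both types $h^{\otimes n}$ commutes with the even elements of $\mathcal T_n$.

Suppose that, for every $n$, every endomorphism $x\in\mathcal J$ of $V^{\otimes n}$ is nilpotent. Then $\operatorname{str}(h^{\otimes n}x)=0$ for all such $x$. Take $x=(cy\otimes1)\sigma$, where $y\in\mathcal T_m$ is even and $\sigma\in S_n$ has exactly $m$ cycles, the $i$th containing $i$ and having length $e_i$. Contracting the last $n-m$ factors gives
$$\operatorname{str}\big(cy\,(h^{e_1}\otimes\dots\otimes h^{e_m})\big)=0\qquad\text{for all }e_1,\dots,e_m\ge1.$$
The positive powers of $h$ span the diagonal operators. So every diagonal entry of $cy$ is zero.

Now choose basis tensors $v,w$ such that $v$ occurs in $cw$. They have the same parity, and the same weight for the diagonal torus of $\Gamma_0$. Hence $yv=\pm w$, where $y$ is a permutation followed, in type Q, by an even number of the $\omega_i$. The diagonal entry of $cy$ at $v$ is then nonzero, a contradiction.

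Thus $\mathcal J$ contains a non-nilpotent endomorphism. Some polynomial in it without constant term is a nonzero idempotent. Let $P$ be the image of this idempotent. ∎

**Lemma 4.3.** *Let $f:X\to Y$ be admissible. There are a nonzero $P\in\mathcal D$ and an admissible map $g$ such that $f_P\,g\,f_P=f_P$, where $f_P=\mathrm{id}_P\otimes f$.*

*Proof.* Assume $f\ne0$. Consider the admissible maps $c:Z\to Z'$ such that
$$c\otimes f=(1\otimes f)\,g\,(1\otimes f)$$
for some admissible $g:Z\otimes Y\to Z'\otimes X$. They form a tensor ideal. By Lemma 4.2 it suffices to show that this ideal is nonzero.

Apply Lemma 2.2 to $N=\operatorname{im}f$, with $a_0\ne0$. Then $c=a_0f^{\otimes m}$ is nonzero, and (2.1) gives
$$c\otimes f=-\sum_i(i,m+1)\,f^{\otimes(m+1)}\,(a_i\otimes1).$$
Let $g_i:X^{\otimes m}\otimes Y\to Y^{\otimes m}\otimes X$ exchange positions $i$ and $m+1$ and apply $f$ in all other positions. Then $(i,m+1)f^{\otimes(m+1)}=(1\otimes f)g_i(1\otimes f)$. Since $a_i\otimes1$ commutes with $1\otimes f$, the map $c$ lies in the ideal. ∎

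Call a subspace of an object of $\mathcal D$ *admissible* if it is the image of an admissible map. Lemma 4.3 has two consequences.

**(S1)** If $N\subseteq X$ is admissible, then for some nonzero $P$ the subspace $P\otimes N$ is the image of an admissible idempotent, namely $f_Pg$.

**(S2)** Kernels of admissible maps are admissible. Indeed, $P\otimes\ker f$ is the image of $1-gf_P$. Tensor with $P^*$ and apply the surjection $P^*\otimes P\to F$.

**Lemma 4.4.** *Every $\Gamma$-submodule $N$ of an object $X\in\mathcal D$ is admissible.*

*Proof.* Write $Y^\flat$ for the superspace $Y$ with trivial action, and put
$$Z=F\oplus\operatorname{Hom}(V^\flat,V)\oplus\operatorname{Hom}(V,V^\flat)\in\mathcal D.$$
The map $g\mapsto z(g)=(1,g,g^{-1})$ is equivariant for left translation. It identifies $\Gamma$ with the subscheme of points $(\lambda,g,g')$ defined by $\lambda=1$ and the homogeneous quadratic equations
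$$gg'=\lambda^2,\qquad g'g=\lambda^2,\qquad\text{and, in type Q,}\quad\lambda(g\omega-\omega g)=0.$$
These quadratic equations are the coordinates of an admissible map $Q$ defined on $Z\otimes Z$. If $\mathfrak i\subseteq\operatorname{Sym}(Z^*)$ is the ideal they generate, then $\mathcal O(\Gamma)=\operatorname{Sym}(Z^*)/(\mathfrak i,\lambda-1)$.

The dual of $\operatorname{Sym}^s(Z^*)$ is the space of $S_s$-invariant tensors in $Z^{\otimes s}$. The annihilator of $\mathfrak i_s$ in it is the common kernel of $Q\otimes1$ and the maps $\sigma-1$ for $\sigma\in S_s$. By (S2) this annihilator is admissible.

Fix $r$, and apply $\lambda$ to the last $s-r$ factors. The image $\Lambda\subseteq Z^{\otimes r}$ is admissible. It is the annihilator, among the invariant tensors, of
$$\{p\in\operatorname{Sym}^r(Z^*):\lambda^{s-r}p\in\mathfrak i\}.$$
For large $s$ this is the space of forms of degree $r$ that vanish on $\Gamma$. For such $s$, therefore, $\Lambda$ is the smallest graded subspace such that $z(g)^{\otimes r}\in R\otimes\Lambda$ for all $R$ and all $g\in\Gamma(R)$.

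We may assume that $X$ is a sum of words, each of length at most $r$. There is an admissible map $\mu:Z^{\otimes r}\otimes X^\flat\to X$ with $\mu(z(g)^{\otimes r}\otimes x)=gx$: use one copy of $Z$ for each factor $V$ or $V^*$, and apply $\lambda$ to the unused copies.

Since $N$ is a submodule, the minimality of $\Lambda$ gives $\mu(\Lambda\otimes N^\flat)\subseteq N$. Taking $g=1$ gives equality. So $N$ is admissible. ∎

**Corollary 4.5.**

1. *If $Y$ is a $\Gamma$-subquotient of an object of $\mathcal D$, then for some nonzero $P\in\mathcal D$ the module $P\otimes Y$ is isomorphic to an object of $\mathcal D$.*
2. *If $f$ is a $\Gamma$-homomorphism between objects of $\mathcal D$, then $\mathrm{id}_P\otimes f$ is admissible for some nonzero $P\in\mathcal D$.*

*Proof.* (1) Write $Y=N/N'$. By Lemma 4.4 and (S1), there is a nonzero $P$ such that $P\otimes N$ and $P\otimes N'$ are the images of admissible idempotents $e$ and $e'$. Since $ee'=e'$, the map $(1-e')e$ is idempotent. Its image is isomorphic to $P\otimes Y$.

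(2) The graph of $f$ is a submodule. After tensoring with a nonzero object, it becomes an object of $\mathcal D$ whose two projections are admissible. The first projection is bijective. By Lemma 4.3, its inverse becomes admissible after tensoring with a further nonzero object. Compose this inverse with the second projection. ∎

### 4.3. Proof of Proposition 4.1

Every $g\in\Gamma(R)$ is uniquely of the form $(1+\xi)g_0$ with $\xi\in R_1\otimes B_1$ and $g_0\in\Gamma_0(R)$. So the algebra $C$ of right $\Gamma_0$-invariant functions on $\Gamma$ is an exterior algebra on $b$ generators, and
$$\dim C=2^b.$$
The supergroup $\Gamma$ acts on $C$ by left translation, and the scalar matrices act trivially.

With $Z$ as in Lemma 4.4, $\mathcal O(\Gamma)$ is an increasing union of quotients of the modules $(Z^*)^{\otimes r}$. So $C$ is a subquotient of an object of $\mathcal D$. By Corollary 4.5(1), choose $P_1\ne0$ such that $P_1\otimes C$ is identified with an object of $\mathcal D$.

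**Upper bound.** Evaluation gives a surjection $P_1^*\otimes P_1\otimes C\to C$. By (D2) we obtain a surjective $\Gamma$-homomorphism $L\otimes W^{\otimes m}\to C$. Let $K$ be its kernel. By tensoring with $W^{\otimes n}$ we get a map
$$L\otimes\mathcal T_{m+n}\longrightarrow(C\otimes W^{\otimes n})^\Gamma.$$

An element of the target is an equivariant, right $\Gamma_0$-invariant function $\Gamma\to W^{\otimes n}$. It is determined by its value at $1$, which lies in $\mathcal A_n$. So the target has dimension at most $s_n$.

Lemma 2.1 bounds the kernel of the map. Since $\dim K=D^m\dim L-2^b$, we obtain
$$s_n\ge(2^bD^{-m}-\varepsilon)\,t_{m+n}-O((\rho D)^n).$$
As $s_{m+n}\sim D^ms_n$, it follows that $\limsup t_n/s_n\le2^{-b}$.

**Lower bound.** For $x\in\mathcal A_n$, the function $\hat x:g\mapsto gxg^{-1}$ is right $\Gamma_0$-invariant. Thus $x\mapsto\hat x$ is an injective algebra homomorphism
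$$\mathcal A_n\longrightarrow(C\otimes W^{\otimes n})^\Gamma.$$
It sends each $x\in\mathcal T_n$ to $1\otimes x$, and it sends $J_1$ to $\hat J\otimes1$, where $\hat J\in(C\otimes W)^\Gamma$.

Let $C$ act on itself by multiplication. Then $\hat J$ defines a $\Gamma$-endomorphism of $P_1\otimes C\otimes V$. By Corollary 4.5(2), it is admissible on $P\otimes V$ for some nonzero $P=P_2\otimes P_1\otimes C$. **The object $P$ does not depend on $n$.**

Regard $C$ as a subalgebra of $\operatorname{End}P$. The images of $\mathcal T_n$ and $J_1$ lie in the algebra $I(\operatorname{End}P\otimes W^{\otimes n})$, and $\mathcal T_n$ and $J_1$ generate $\mathcal A_n$. So $\mathcal A_n$ embeds in
$$I(\operatorname{End}P\otimes W^{\otimes n})\cap(C\otimes W^{\otimes n}).$$

By (D2), choose an admissible map $\operatorname{End}P\to L\otimes W^{\otimes m}$ that is injective on $C$, with new $L$ and $m$. Let $K$ be the image of $C$. By (D1), $\mathcal A_n$ embeds in $(L\otimes\mathcal T_{m+n})\cap(K\otimes W^{\otimes n})$. Lemma 2.1 gives
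$$s_n\le(2^bD^{-m}+\varepsilon)\,t_{m+n}+O((\rho D)^n).$$
Hence $\liminf t_n/s_n\ge2^{-b}$. ∎

## 5. Proof of Theorem A

**Lemma 5.1.** *There are $m\geq1$ and a nonzero homogeneous $c\in(B^*)^{\otimes2m}$ such that $c\otimes T_n^{\rm ev}\subseteq U_{2m+n}$ for all $n$.*

*Proof.* For $v,w\in A_B$, the operator $\varphi(x)=vxw$ on $E\otimes B$ satisfies
$$\operatorname{str}\varphi=\kappa\,\tau(v)\tau(w)$$
for a constant $\kappa\ne0$. In type M this follows from $B=V\otimes V^*$, with $\kappa=1$. In type Q it reduces to the case $B=F[u]$. There the signed two-sided multiplication by $u$ fixes $1$ and negates $u$, so it has supertrace $2$. The other three pairs of basis elements give supertrace $0$. Thus $\kappa=\pm2$.

Apply Lemma 2.2 to $N=B$. Multiply (2.1) on the left by $\varphi_{m+1}$ and take the supertrace over the last factor. This gives
$$\kappa\,\tau(v)\tau(w)\,a_0=-\sum_{i=1}^m\varphi_i\,a_i\quad\text{on }E\otimes B^{\otimes m}.\tag{5.1}$$

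Consider the span of the functions $f\circ a$, where $f$ is the trace of a multilinear monomial in $x_1,\dots,x_m$ and further variables, and $a\in\mathfrak a$ acts on $x_1,\dots,x_m$. Its elements are linear combinations of single traces. Let $v,w$ be monomials in new variables. Then $f\circ\varphi_i$ is obtained from $f$ by substituting $vx_iw$ for $x_i$. By (5.1), the span is therefore stable under multiplication by $\tau(v)\tau(w)$.

It follows that $c=f\circ a_0$ satisfies the required inclusion, where
$$f=\tau(x_1y_1\cdots x_my_m),\qquad 0\ne a_0\in\mathfrak a.$$
Since $a_0$ acts nontrivially on $B^{\otimes m}$, we have $c\ne0$ provided that $f$ is a nondegenerate pairing between the $x$-variables and the $y$-variables.

In type M, the matrix of this pairing in the basis of matrix units is a signed permutation matrix. In type Q it suffices to treat $F[u]$. On $x_i=u^{e_i}$ and $y_i=u^{f_i}$, the value is $(-1)^{\sum_{i<j}f_ie_j}$ if $\sum(e_i+f_i)$ is odd, and $0$ otherwise. Fix the parity of $\sum e_i$, and use the coordinates $f_i$ and $e_{i+1}+\dots+e_m$ for $i<m$. Each of the two resulting blocks is the character table of $(\mathbb Z/2)^{m-1}$, which is invertible. ∎

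By Lemma 3.1 and Proposition 4.1, $\dim T_n$ is asymptotic to a positive constant times a power of $n$ times $d^n$. For $X\subseteq T_n$, define its density $\nu(X)=\dim X/\dim T_n$. Lemma 2.1 with $K=Fc$ gives the following.

**Insertion principle.** Let $c\in(B^*)^{\otimes m}$ be nonzero and homogeneous. Suppose that the spaces $X_n\subseteq T_n$ are $S_n$-stable, that $Y_n\subseteq T_n$, and that $c\otimes Y_n\subseteq X_{m+n}$. Then
$$\nu(X_{m+n})\ge\nu(Y_n)-o(1).$$

**Proposition 5.2.** *In type M with $k>l$, we have $\nu(U_n)\to1$. In type M with $k=l$, and in type Q, we have $\nu(U_n)\to\frac12$.*

*Proof.* First consider type M with $k=l$, or type Q. Then $B$ has an even automorphism that changes the sign of $\tau$: exchange the two blocks, or send $u$ to $-u$. Hence $T_n=T_n^{\rm ev}\oplus T_n^{\rm odd}$.

Apply the insertion principle with $c=\tau(x_1x_2)$ and with $c=\tau(x_1)\tau(x_2)$. Each of $T_{n+2}^{\rm ev}$ and $T_{n+2}^{\rm odd}$ then has density at least
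$$\max\big(\nu(T_n^{\rm ev}),\nu(T_n^{\rm odd})\big)-o(1)\ge\tfrac12-o(1).$$
So both densities tend to $\frac12$. Lemma 5.1 and the insertion principle give $\liminf\nu(U_n)\ge\frac12$. The inclusion $U_n\subseteq T_n^{\rm odd}$ gives the matching upper bound.

Now consider type M with $k>l$. We claim that $T_n^{\rm ev}\cap T_n^{\rm odd}\ne0$ for some $n$. Suppose not, and identify $T_n$ with $\mathcal T_n$. Left multiplication by $\sigma=(1\,2)$ exchanges $T_n^{\rm ev}$ and $T_n^{\rm odd}$. So each has dimension $t_n/2$, and $1-\sigma$ is injective on $T_n^{\rm ev}$. With $K=(1-\sigma)W^{\otimes2}$ we get
$$\dim\big(\mathcal T_n\cap(K\otimes W^{\otimes(n-2)})\big)\ge t_n/2.$$
But $1-\sigma$ has rank $((k+l)^2-k+l)/2$ on $V\otimes V$, so $\dim K/D^2<\frac12$. This contradicts Lemma 2.1 and proves the claim.

Choose $c'\neq0$ in such an intersection. Tensoring with $c'$ takes every $T_n$ into the span of products of an even number of traces. With $c$ as in Lemma 5.1, tensoring with $c\otimes c'$ therefore takes every $T_n$ into the span of single traces. The insertion principle gives $\nu(U_n)\to1$. ∎

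Now combine (3.1), Lemma 3.1 and Propositions 4.1 and 5.2. In type M we have $b=2kl$, so
$$c_n(M_{k,l}(E))\sim2^{-\delta_{kl}}\,2^{-2kl}\,s_{n+1}.$$
In type Q we have $b=k^2$, so by (4.1)
$$c_n(M_k(E))\sim\tfrac12\cdot2^{-(n+1)}\cdot2^{-k^2}\cdot4^{n+1}r_k(n+1)=2^{n-k^2}r_k(n+1).$$
Formula (4.2) and the asymptotics of $r_k$ complete the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $w,w'$ be multilinear graded monomials in the same variables and of the same $G$-degree. By regularity, $w=\theta(w,w')w'$ on $A$ for a unique scalar $\theta(w,w')$. Uniqueness gives
$$\theta(w,w')\theta(w',w'')=\theta(w,w'').$$
It also shows that these scalars do not change when we multiply both monomials by new variables, or substitute monomials for variables.

The scalars determine the multilinear identities of $A$. Indeed, on homogeneous arguments each $G$-component of a multilinear polynomial reduces to a scalar multiple of one monomial, and no multilinear monomial is an identity.

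**Step 1: parity.** Substituting a product of two variables of degree $1$ for one such variable gives $\theta(1,g)=\theta(1,g)^2$. So elements of degree $1$ are central. Put $\psi(g)=\theta(g,g)$. Exchanging twice shows that $\psi(g)=\pm1$.

Let $x,x'$ have degree $g$, and let $y$ have degree $g^{-1}$. For any monomial $w$,
$$yxwx'=wyxx'=\psi(g)\,wyx'x=\psi(g)\,yx'wx.$$
So exchanging two variables of degree $g$ anywhere in a monomial multiplies it by $\psi(g)$. Exchanging two adjacent products, each of a variable of degree $g$ and one of degree $h$, gives $\psi(gh)=\psi(g)\psi(h)$. Thus $H=\ker\psi$ is a subgroup of index at most $2$. Call $g$ odd if $g\notin H$. In characteristic $2$ we have $H=G$.

**Step 2: a twisted group algebra.** Let $\theta'(w,w')$ be $\theta(w,w')$ times the sign of the permutation induced on the odd variables. By Step 1, exchanging variables of equal degree has $\theta'=1$. So $\theta'$ depends only on the two sequences of degrees.

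Take the product of $F^\times$ with the free monoid on the set $G$. Identify $(\lambda,w)$ with $(\lambda\theta'(w,w'),w')$ whenever $w'$ is a rearrangement of $w$ with the same product in $G$. By the properties above, this is a congruence. The quotient is a cancellative monoid that contains $F^\times$ and maps onto $G$, and its elements of degree $1$ are central.

Invert these central elements. The result is a group $\widetilde G$, because every $|G|$th power has degree $1$. Its subgroup $Z$ of elements of degree $1$ is central. Since $F^\times$ is divisible, there is a retraction $Z\to F^\times$. The quotient of $\widetilde G$ by the kernel of this retraction is a central extension of $G$ by $F^\times$.

This extension defines a twisted group algebra $B=\bigoplus_gFv_g$ with commutation function $\theta'$. Give $B$ the parity defined by $\psi$. Its Grassmann envelope $E(B)$ is regularly graded with commutation function $\theta$. Therefore
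$$c_n(A)=c_n(E(B)).$$

**Step 3: the nondegenerate case.** Suppose that $g$ has order $p=\operatorname{char}F$. For every $h$ commuting with $g$ we have $\theta(g,h)^p=\theta(1,h)=1$, so $\theta(g,h)=1$. This contradicts nondegeneracy. Hence $|G|\ne0$ in $F$, and $B$ is semisimple by Maschke's theorem.

If $g\in H$ and $h$ commutes with $g$, then $v_h^{-1}v_gv_h=\theta(g,h)v_g$. By nondegeneracy, every even central element of $B$ is therefore a scalar. A graded ideal of $B$ is generated by an even central idempotent, so $B$ is a simple superalgebra.

If $H=G$, then $B\cong M_k(F)$. Otherwise $\operatorname{char}F\neq2$, and every finite-dimensional simple superalgebra over $F$ is of type M or Q [Wa]. Since $\dim B_0=\dim B_1$, type M forces $k=l$. In the three cases $|H|=\dim B_0$ equals $k^2$, $2k^2$ and $k^2$. Theorem A now gives the stated formula.

**Step 4: the degenerate case.** The multilinear polynomials modulo the identities of $E(B)$ embed in $\operatorname{Hom}(B^{\otimes n},B)$, as signed combinations of products.

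Suppose that the radical $R$ of $B$ is nonzero. It is graded, and $R^s=0$ for some $s$. Extend a homogeneous basis of $R$ to one of $B$. Our maps vanish on basis tensors with at least $s$ entries in $R$. So $c_n(A)=O(n^s(\dim B/R)^n)$.

Suppose instead that $B$ is semisimple. Take $g\ne1$ with $\theta(g,h)=1$ for all $h\in C_G(g)$. Then $g\in H$, and
$$\sum_{t\in G/C_G(g)}v_tv_gv_t^{-1}$$
is a nonscalar even central element. So $B=B'\times B''$ for proper graded ideals $B'$ and $B''$. Hence $c_n(A)\le(\dim B')^{n+1}+(\dim B'')^{n+1}$.

In both cases $\limsup c_n(A)^{1/n}<|G|$. ∎

## 7. Proof of Theorem C

A non-minimal decomposition has two equal rows, so $\det M=0$. Assume from now on that the decomposition is minimal, with rows $\chi_1,\dots,\chi_r\in(F^\times)^r$.

**Step 1: the rows form a group.** Say that $a\in A$ has *weight* $\chi$ if $ax=\chi(l)xa$ for all $l$ and all $x\in A_l$. Elements of $A_i$ have weight $\chi_i$, and weights multiply under products.

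Suppose that $\chi=\chi_i\chi_j$ is not a row. For each $s$ choose $l_s$ with $\chi(l_s)\ne\chi_s(l_s)$. By regularity there are $x_s\in A_{l_s}$, $a\in A_i$ and $a'\in A_j$ with $x_r\cdots x_1aa'\ne0$. Write $aa'=\sum_sz_s$ with $z_s\in A_s$, and put $y_t=x_t\cdots x_1$. We show by induction that
$$y_taa'\in\sum_{s>t}F\,y_tz_s.$$

This is clear for $t=0$. For the inductive step, let $\mu=\chi_{l_t}\cdots\chi_{l_1}$ and $l=l_{t+1}$, and apply the linear map
$$z\longmapsto zx_{t+1}-\mu(l)\chi_{t+1}(l)\,x_{t+1}z.$$
It kills $y_tz_{t+1}$ and sends each $y_tz_s$ into $Fy_{t+1}z_s$. It sends $y_taa'$ to a nonzero multiple of $y_{t+1}aa'$. This completes the induction.

For $t=r$ we get $y_raa'=0$, a contradiction. So the rows are closed under multiplication, and they form a finite abelian group $G$.

**Step 2: reduction to a grading.** Index the summands by $G$. Regularity gives $\theta(g,h)\theta(h,g)=1$, so $\theta$ is a nondegenerate skew-symmetric bicharacter.

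Let $A'\subseteq A\otimes FG$ be the subalgebra generated by the spaces $A_g\otimes g$. It is regularly $G$-graded with bicharacter $\theta$. Since $FG$ is commutative and $A'$ maps onto $A$, the algebras $A$ and $A'$ have the same multilinear identities.

Theorem B applies to $A'$. It gives the asymptotic formula and shows that $r\ne0$ in $F$. Orthogonality of characters gives
$$(M^2)_{g,h}=\sum_x\theta(gh^{-1},x)=r\,\delta_{g,h}.$$
Hence $(\det M)^2=r^r\ne0$.

**Step 3: similarity.** The asymptotics of $c_n(A)$ determine $r$ and $|H|$. It remains to show that these two numbers determine the similarity class of $M$. View $M$ as an operator on functions on $G$.

If $H\ne G$, then $\operatorname{char}F\neq2$. Choose $g\notin H$ and put $(\Delta f)(x)=\theta(g,x)f(xg)$. Then
$$(M\Delta f)(x)=\sum_y\theta(xg,yg^{-1})f(y)=-(\Delta Mf)(x).$$
So the invertible operator $\Delta$ exchanges the eigenspaces of $M$ for $\sqrt r$ and $-\sqrt r$. Thus $M$ is similar to $\operatorname{diag}(\sqrt r\,I_{r/2},-\sqrt r\,I_{r/2})$.

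If $H=G$, then $\theta$ is alternating and nondegenerate. By the standard normal form for such bicharacters, $G\cong L\times\widehat L$ for an abelian group $L$ of order $k=\sqrt r$, with
$$\theta((x,\xi),(y,\eta))=\xi(y)\eta(x)^{-1}.$$
The partial Fourier transform $(\Phi f)(x,y)=\sum_\eta f(x,\eta)\eta(y)^{-1}$ is invertible, and $(\Phi Mf)(x,y)=k\,(\Phi f)(y,x)$. So $M$ is similar to $k$ times the flip of $F^k\otimes F^k$. ∎

**Remark.** Theorem C contradicts the assertion in the preprint [CKP] that the conjecture fails in characteristic $p>2$. The first counterexample proposed there has $G=(\mathbb Z/2t)^2$, where $t\ne p$ is an odd prime, and
$$\theta((i,j),(k,l))=(-1)^{ik+jl}\zeta^{jk-il}$$
for a primitive $t$th root of unity $\zeta$. By the Chinese remainder theorem, its matrix is the Kronecker product of two copies of $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ and a character table of $(\mathbb Z/t)^2$. It is therefore invertible. The determinant expansion used in [CKP] runs only over permutations of the product form $\sigma\times\sigma'$, and so omits terms.
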